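\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[The Universal Baire Property, Level by Level]{The Universal Baire Property for $\Sigma^1_2$ sets, Level by Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every cardinal $\kappa\geq\omega_2$, all $\Sigma^1_2$ sets are $\kappa$-Universally Baire if and only if every subset of $\kappa$ has a sharp. The bound $\omega_2$ is optimal, and a conjecture of Zoble follows. We also characterize, for every regular uncountable $\lambda$, when $\Sigma^1_2$ sets are $\lambda$-cc-Universally Baire, and show that this is equivalent to two-step $\Sigma^1_3$ absoluteness for $\lambda$-cc forcing.
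\end{abstract}

\maketitle

\section{Introduction}

\noindent The Universal Baire property of a set $B\subseteq\omega^\omega$ can be cut off at a cardinal in two ways.

\begin{enumerate}
\item For each continuous $f:\kappa^\omega\to\omega^\omega$, the set $f^{-1}(B)$ has the Baire property.
\item For each completely regular space $X$ with the $\lambda$-chain condition and each continuous $f:X\to\omega^\omega$, the set $f^{-1}(B)$ has the Baire property.
\end{enumerate}

\noindent In the first case $B$ is $\kappa$-Universally Baire, and in the second it is $\lambda$-cc-Universally Baire. Note that (2) for $\lambda=\kappa^+$ implies (1). By a theorem of Feng, Magidor and Woodin \cite[Theorem 3.4]{FMW}, all $\Sigma^1_2$ sets have these properties at all cardinals exactly when every set has a sharp, and exactly when two-step $\Sigma^1_3$ generic absoluteness holds. Zoble \cite{Z} asked how far (1) and (2) can hold for $\Sigma^1_2$ sets if $0^\#$ does not exist.

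Say that $\kappa$ is $L$-large to $\lambda$ if each $L_\alpha$ with $\kappa<\alpha<\lambda$ embeds elementarily into a level of $L$ by a map $j$ with critical point $\kappa$ and $j(\kappa)\geq\alpha$. The main theorem of \cite{Z}, which builds on a model of Woodin, is the following.

\begin{thm}[Zoble]\label{zoble}
The statement that $\Sigma^1_2$ sets are $(2^\omega)^+$-cc-Universally Baire is equiconsistent with the existence of an ordinal which is $L$-large to a weakly compact cardinal of $L$.
\end{thm}

\noindent The models of Woodin and Zoble are forcing extensions of $L$ which satisfy CH. So without $0^\#$, $\Sigma^1_2$ sets can be $\omega_2$-cc-Universally Baire, and hence $\omega_1$-Universally Baire. In the other direction, Zoble obtained $0^\#$ from the $\omega_3$-Universal Baire property \cite[Theorem 2.2]{Z} and conjectured that the $\omega_3$-cc version is enough. We show that the still weaker $\omega_2$-Universal Baire property is enough, and that from there on the equivalence with sharps holds at each cardinal separately.

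\begin{thm}\label{main}
Let $\kappa\geq\omega_2$ be a cardinal. Then $\Sigma^1_2$ sets are $\kappa$-Universally Baire if and only if every subset of $\kappa$ has a sharp.
\end{thm}

\noindent This proves the conjecture and answers the question for both (1) and (2): the largest values compatible with the nonexistence of $0^\#$ are $\kappa=\omega_1$ and $\lambda=\omega_2$. To describe all levels at once we use a condensation principle and a reflection principle.

Given an infinite ordinal $\eta$ and $A\subseteq\eta$, put $M(\eta,A)=L_\gamma[A]$, where $\gamma=(\eta^+)^{L[A]}$. A \emph{hull} is an $X\prec M(\eta,A)$ with $\eta,A\in X$. We write $\pi_X:M_X\to M(\eta,A)$ for the inverse of its transitive collapse, and $\eta_X,A_X$ for the preimages of $\eta,A$. The hull is \emph{full} if $P(\eta_X)\cap L[A_X]\subseteq M_X$, or equivalently if $M_X=M(\eta_X,A_X)$.

\begin{defn}
Let $\kappa$ be an infinite cardinal and $\lambda$ a regular uncountable cardinal.

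$C(\kappa)$ says that whenever $\omega\leq\eta<\kappa^+$ and $A\subseteq\eta$, the countable full hulls contain a club in $[M(\eta,A)]^\omega$.

$R(\lambda)$ says that whenever $A\subseteq\lambda$, $\phi$ is $\Pi_1$ and $L[A]\models\phi(\lambda,A)$, there are stationarily many $\alpha<\lambda$ with $L[A\cap\alpha]\models\phi(\alpha,A\cap\alpha)$.
\end{defn}

\begin{thm}\label{weight}
Let $\kappa$ be an uncountable cardinal. Then $\Sigma^1_2$ sets are $\kappa$-Universally Baire if and only if $C(\kappa)$ holds. In that case $\kappa^+$ is inaccessible in $L[A]$ for every $A\subseteq\kappa$.
\end{thm}

\noindent For $\kappa=\omega_1$, inaccessibility of $\omega_2$ is an added hypothesis in Lemma 2.3 and Theorem 3.2 of \cite{Z}, and it can now be dropped. By the latter theorem, the $\omega_1$-Universal Baire property for $\Sigma^1_2$ sets is therefore by itself equiconsistent with an ordinal which is $L$-large to an inaccessible of $L$.

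Our last theorem gives an outright equivalent for the statement in Theorem \ref{zoble}, and does so with any regular uncountable cardinal in place of $(2^\omega)^+$. Recall that $\omega_1$ is \emph{inaccessible to reals} if $\omega_1^{L[x]}<\omega_1$ for every real $x$.

\begin{thm}\label{cell}
The following are equivalent for a regular uncountable $\lambda$.
\begin{enumerate}
\item[(a)] $\Sigma^1_2$ sets are $\lambda$-cc-Universally Baire.
\item[(b)] If $G*H$ is generic for a $\lambda$-cc iteration $\PP*\dot\QQ$, then $V[G]$ and $V[G][H]$ agree on $\Sigma^1_3$ statements with parameters in $V[G]$.
\item[(c)] $\omega_1$ is inaccessible to reals in every $\lambda$-cc extension.
\item[(d)] $R(\lambda)$ holds, and $C(\kappa)$ holds for all infinite cardinals $\kappa<\lambda$.
\end{enumerate}
For $\lambda\geq\omega_3$ they are also equivalent to
\begin{enumerate}
\item[(e)] $R(\lambda)$ holds, and every bounded subset of $\lambda$ has a sharp.
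\end{enumerate}
\end{thm}

\noindent Singular $\lambda$ are covered by Corollary \ref{sing}. It follows from (e) that the use of CH in the models for Theorem \ref{zoble} cannot be avoided. If $\Sigma^1_2$ sets are $(2^\omega)^+$-cc-Universally Baire and CH fails, then every subset of the cardinal $2^\omega$ has a sharp.

Apart from \cite{Z}, the closest earlier work we know concerns condensation for $L$. R\"asch and Schindler \cite{RS} obtain $0^\#$ from a condensation principle at $\omega_3$. Cheng \cite{Ch} obtains it from an $L$-cardinal $\gamma>\omega_2$ such that club many countable subsets of $\gamma$ have an $L$-cardinal as order type. Combined with the arguments of \cite{Z}, Cheng's theorem gives $0^\#$ from the $\omega_2$-Universal Baire property \emph{provided} some $L$-cardinal lies strictly between $\omega_2$ and $\omega_3$, as is the case under the hypothesis of Zoble's conjecture. Our Lemma \ref{unb} removes that proviso, and the rest of Section 3 produces sharps for all subsets of $\kappa$. For $\lambda=\omega_1$, the passage from absoluteness to weak compactness in $L$ is familiar from \cite{HS} and \cite{HW}.

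Throughout, $\Sigma^1_2$ sets are boldface, and $\kappa$ is discrete in the product $\kappa^\omega$. We quote fine structure twice, both times for singular cardinals only: $\square_\kappa$ in Lemma \ref{unb}, and Fact \ref{lift}.

\section{Preliminaries}

\noindent A set $B$ is \emph{$\PP$-Universally Baire} if there are trees $S,T$ with $p[S]=B$ and $p[T]=\omega^\omega\setminus B$ whose projections cover $\omega^\omega$ after forcing with $\PP$. We use the forcing forms of (1) and (2) from \cite[Theorem 2.1]{FMW}: $B$ is $\kappa$-Universally Baire iff it is $\Col(\omega,\kappa)$-Universally Baire, and $\lambda$-cc-Universally Baire iff it is $\PP$-Universally Baire for all $\lambda$-cc $\PP$. The first lemma is contained in the proof of \cite[Theorem 3.4]{FMW}.

\begin{lem}\label{tree}
Suppose $\Sigma^1_2$ sets are $\PP$-Universally Baire and $\psi$ is a $\Pi^1_2$ formula. There is a tree $T\in V$ such that for every generic $G\subseteq\PP$, the equation $p[T]=\{y:\psi(y)\}$ holds in $V[G]$, and hence in every model between $V$ and $V[G]$.
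\end{lem}

\begin{proof}
By $\Pi^1_1$ uniformization write $\neg\psi(y)$ as $\exists z\,\chi(y,z)$, where $\chi$ is $\Pi^1_1$ and $z$ is unique when it exists. For $s\in\omega^{<\omega}$ let $S_s,T_s$ witness that $\{y:\exists z\supseteq s\ \chi(y,z)\}$ is $\PP$-Universally Baire. Put $T=T_\emptyset$, and let $U$ be the Shoenfield tree for $\neg\psi$ on an uncountable cardinal above $|\PP|$. Each of
\begin{gather*}
p[T]\cap p[U],\qquad p[S_s]\cap\bigcap_n p[T_{s^\frown n}],\\
\{(y,z):\neg\chi(y,z)\text{ and }\forall n\ y\in p[S_{z\res n}]\}
\end{gather*}
is the projection of a tree of $V$. These sets are empty in $V$, so they are empty in $V[G]$. By the first, members of $p[T]$ satisfy $\psi$. If $y\notin p[T]$, the second lets us build $z$ with $y\in p[S_{z\res n}]$ for all $n$, and then $\chi(y,z)$ holds by the third. The last clause follows by Shoenfield absoluteness.
\end{proof}

\noindent We use the standard theory of sharps (see \cite{K}). For $A\subseteq\nu$, the existence of $A^\#$ is equivalent to that of a nontrivial elementary $j:L[A]\to L[A]$ fixing all ordinals $\leq\nu$. It is also equivalent to the existence of arbitrarily large sets of ordinal indiscernibles for structures $(L_\theta[A],\in,A,\xi)_{\xi\leq\nu}$ with $\theta$ a limit.

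\begin{lem}\label{closed}
\begin{enumerate}
\item If every subset of $\kappa$ has a sharp, then $C(\kappa)$ holds.
\item Assume $C(\kappa)$, and let $M=M(\eta,A)$ with $\eta<\kappa^+$. There is $F:M^{<\omega}\to M$ such that every $F$-closed set, of any size, is a full hull.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A\subseteq\eta<\kappa^+$, so that $A^\#$ exists. Let $Y\prec H(\theta)$ be countable with $\eta,A\in Y$, and let $X=Y\cap M(\eta,A)$. The collapse of $Y$ sends $A^\#$ to $A_X^\#$. So the collapsed model computes $M(\eta_X,A_X)$ correctly, and $X$ is full.

(2) Choose $F$ which works for countable sets. Any $F$-closed $Z$ is a directed union of hulls, so it is a hull. Take a countable $Y\prec H(\theta)$ containing $Z,F,\eta,A$. Then $X=Y\cap Z$ is $F$-closed, and the collapse of $Y$ sends $(M_Z,\eta_Z,A_Z)$ to $(M_X,\eta_X,A_X)$. If $Z$ were not full, the collapsed model would contain a subset of $\eta_X$ in $L[A_X]\setminus M_X$, which is impossible.
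\end{proof}

\noindent Call a real $y$ of a generic extension \emph{$\lambda$-small} if $y\in L[A][g]$, where $A\in V$ is a subset of an infinite $\eta<\lambda$, and $g$ is $L[A]$-generic for a preorder on $\eta$ which belongs to $L[A]$. We do not ask that $g$ be generic over $V$.

\begin{lem}\label{small}
Assume $C(\kappa)$ for all infinite cardinals $\kappa<\lambda$. If $\PP$ forces that all reals are $\lambda$-small, then $\Sigma^1_2$ sets are $\PP$-Universally Baire.
\end{lem}

\begin{proof}
By taking sections, it suffices to treat a $\Pi^1_2$ formula $\psi$ without parameters. Given $A\subseteq\eta<\lambda$, let $M$ and $F$ be as in Lemma \ref{closed}. Let $T_{\eta,A}$ be the tree of attempts to build a real $y$, a countable $F$-closed $X\subseteq M$, elements $\QQ,\tau,q$ of $X$, and a filter $g$ on $\QQ\cap X$ such that
\begin{enumerate}
\item $\QQ$ is a preorder on $\eta$, and $q$ forces over $M$ that $\tau$ is a real satisfying $\psi$;
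\item $g$ contains $q$, meets all dense sets lying in $X$, and interprets $\tau$ as $y$.
\end{enumerate}
Take a branch in $V$, and let $\bar g=\pi_X^{-1}[g]$. As $X$ is full, $\bar g$ is generic over $L[A_X]$, and $M_X[\bar g]$ has the same reals as $L[A_X][\bar g]$. So $\psi(y)$ holds in $L[A_X][\bar g]$, and hence in $V$.

Conversely, suppose that in a generic extension $\psi(y)$ holds and $\eta,A,g$ witness that $y$ is $\lambda$-small. Then $M[g]\models\psi(y)$. Once $M$ is made countable, $X=M$ yields a branch for $y$. So $y\in p[T_{\eta,A}]$ by absoluteness of wellfoundedness. The join of all the $T_{\eta,A}$ and a sufficiently large Shoenfield tree for $\neg\psi$ are the required pair.
\end{proof}

\section{Equivalence results}

\noindent We first show that $\kappa^+$ must be large in $L[A]$. The construction is in the spirit of Mycielski's closed discrete subsets of $\omega^\kappa$ \cite{My}. At countable cofinality it uses the usual way of building a scale from a square sequence (see \cite{CFM}).

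\begin{lem}\label{unb}
Suppose $\kappa$ is uncountable and $(\kappa^+)^{L[A]}=\kappa^+$ for some $A\subseteq\kappa$. Then $\Col(\omega,\kappa)$ forces that for some real $x$, no real eventually dominates all members of $\omega^\omega\cap L[x]$.
\end{lem}

\begin{proof}
For each $\delta\leq\kappa$ of cofinality $\omega$ fix a cofinal $\ell_\delta\subseteq\delta$ of type $\omega$. If $\cf(\kappa)=\omega$, let $\ell_\kappa$ consist of regular cardinals $\kappa_0<\kappa_1<\cdots$. Enlarging $A$, we may assume that the sequence of the $\ell_\delta$ is in $L[A]$.

We claim that $L[A]$ contains a sequence $\langle f_\alpha:\alpha<\kappa^+\rangle$ of functions into $\kappa$, with common domain $\kappa$ or $\omega$, such that the following holds in $V$.
\begin{equation}\label{inf}
\text{If $I\subseteq\kappa^+$ is unbounded, then some set $\{f_\alpha(\xi):\alpha\in I\}$ is infinite.}
\end{equation}

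If $\cf(\kappa)>\omega$, diagonalize in $L[A]$ to get $\kappa^+$ functions from $\kappa$ to $\kappa$, any two of which disagree at all sufficiently large arguments. Countably many of them take distinct values at some $\xi$, so \eqref{inf} holds.

If $\cf(\kappa)=\omega$, let $\langle C_\alpha\rangle$ be a $\square_\kappa$-sequence of $L[A]$, which exists by \cite{J} as $A\subseteq\kappa$. Recursively choose $f_\alpha\in\prod_n\kappa_n$ in $L[A]$ so that $f_\alpha$ eventually exceeds each earlier function, and for limit $\alpha$,
$$f_\beta(n)<f_\alpha(n)\quad\text{whenever $\beta\in C_\alpha$ and $\otp(C_\alpha)<\kappa_n$.}$$
Given $I$, let $\delta<\kappa^+$ be a limit point of $I$ of cofinality $\omega_1$. Then $\otp(C_\delta)<\kappa_m$ for some $m$. Choose an increasing sequence $\langle\beta_i:i<\omega_1\rangle$ of limit points of $C_\delta$, and $\alpha_i\in I$ with $\beta_i<\alpha_i<\beta_{i+1}$. By coherence, $\langle f_{\beta_i}(n):i<\omega_1\rangle$ is increasing for every $n\geq m$. There is one $n\geq m$ such that $f_{\beta_i}(n)<f_{\alpha_i}(n)<f_{\beta_{i+1}}(n)$ for uncountably many $i$. These values $f_{\alpha_i}(n)$ are distinct, which proves the claim.

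Let $J$ be the set of pairs $(\xi,\delta)$ with $\xi$ in the common domain and $\ell_\delta$ defined. Define $h_\alpha:J\to\omega$ by
$$h_\alpha(\xi,\delta)=\begin{cases}|\ell_\delta\cap f_\alpha(\xi)|&\text{if }f_\alpha(\xi)<\delta,\\ 0&\text{otherwise.}\end{cases}$$
Suppose $I$ is unbounded. Take $\xi$ as in \eqref{inf}, and let $\delta$ be the supremum of the first $\omega$ members of $\{f_\alpha(\xi):\alpha\in I\}$. Then $\{h_\alpha(\xi,\delta):\alpha\in I\}$ is unbounded in $\omega$.

If $G\subseteq\Col(\omega,\kappa)$ is generic, then $L[A][G]=L[x]$ for a real $x$, and this model contains a surjection $e:\omega\to J$. Suppose $p$ forces that $\dot d$ eventually dominates every $h_\alpha\circ\dot e$. As there are only $\kappa$ conditions, there are $q\leq p$, $m<\omega$ and an unbounded $I\subseteq\kappa^+$ such that
$$q\Vdash\forall k\ \ h_\alpha(\dot e(k))\leq\dot d(k)+m\qquad\text{for all }\alpha\in I.$$
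Take $(\xi,\delta)$ as above. Extend $q$ to force $\dot e(k)=(\xi,\delta)$ for some $k$ and to decide $\dot d(k)$. This bounds $\{h_\alpha(\xi,\delta):\alpha\in I\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
Every real added by $\Col(\omega,\kappa)$ is $\kappa^+$-small, as it has a name coded by a subset of $\kappa$. So $C(\kappa)$ is sufficient by Lemma \ref{small}.

Now suppose $\Sigma^1_2$ sets are $\kappa$-Universally Baire, and let $G\subseteq\Col(\omega,\kappa)$ be generic. The product of $\Col(\omega,\kappa)$ with Cohen forcing is equivalent to $\Col(\omega,\kappa)$. So by Lemma \ref{tree} the $\Sigma^1_2$ sets of $V[G]$ are $\omega$-Universally Baire there, and in particular have the Baire property. By a well-known consequence of Solovay's characterization of this property, $\omega^\omega\cap L[x]$ is eventually dominated in $V[G]$ for each real $x$ of $V[G]$ (see \cite[Section 9.3]{BJ}). Lemma \ref{unb} now gives $(\kappa^+)^{L[A]}<\kappa^+$ for all $A\subseteq\kappa$. Coding into subsets of $\kappa$, we get $|M(\eta,A)|\leq\kappa$ whenever $A\subseteq\eta<\kappa^+$. This yields the last assertion of the theorem.

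Let $\psi(y)$ say that $y$ codes a structure isomorphic to some $(N,\in,\eta',A')$, where $N$ is transitive, $\eta'$ is an ordinal, $A'\subseteq\eta'$, and $P(\eta')\cap L[A']\subseteq N$. This is $\Pi^1_2$. Let $T$ be given by Lemma \ref{tree}, and fix $M=M(\eta,A)$ with $\eta<\kappa^+$. Since $|M|\leq\kappa$, the poset $\Col(\omega,\kappa)$ forces that some real in $p[T]$ codes $(M,\in,\eta,A)$.

Let $Y\prec H(\theta)$ be countable with $T,\kappa,\eta,A\in Y$, and put $X=Y\cap M$. Let $H$ be the collapse of $Y$ and $\bar T$ the image of $T$. Forcing over $H$, we find in $V$ a real in $p[\bar T]\subseteq p[T]$ which codes $(M_X,\in,\eta_X,A_X)$. This real satisfies $\psi$, so $X$ is full.
\end{proof}

\noindent To get sharps we extend $\pi_X$ to all of $L[A_X]$. Fix an uncountable cardinal $\kappa$ and $A\subseteq\kappa$. A \emph{descent} for a hull $X$ of $M(\kappa,A)$ is a sequence $\langle f_n,\xi_n:n<\omega\rangle$, with $\xi_n<\kappa$ and each $f_n:\kappa_X\to\mathrm{Ord}$ in $L[A_X]$, such that each set
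$$E_n=\{(u,v):f_{n+1}(u)<f_n(v)\}$$
belongs to $M_X$ and $(\xi_{n+1},\xi_n)\in\pi_X(E_n)$. Its \emph{height} is the least $\beta$ such that every $f_n$ is in $L_\beta[A_X]$. If $X$ has a descent, choose one of least height and let $s(X)=\{\xi_n:n<\omega\}$. Otherwise let $s(X)=\emptyset$. The next lemma is a form of Jensen's frequent extension argument (see \cite{Mi}).

\begin{lem}\label{chain}
Let $\mu$ be regular and uncountable, and let $Z$ be the union of a continuous increasing chain $\langle X_i:i<\mu\rangle$ of hulls of $M(\kappa,A)$ with $s(X_i)\subseteq X_{i+1}$. If every $X_i$ has size less than $\mu$, or if $Z$ is full, then $Z$ has no descent.
\end{lem}

\begin{proof}
Suppose $\langle f_n,\xi_n\rangle$ is a descent for $Z$, and take a large regular $\theta$. We will find $X=X_i$ and an elementary $\sigma:L_\beta[A_X]\to L_\theta[A_Z]$, with $\sigma(\kappa_X)=\kappa_Z$ and every $f_n$ in its range, such that for all $E\subseteq\kappa_X\times\kappa_X$ in $L_\beta[A_X]$,
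\begin{equation}\label{comm}
E\in M_X\text{ iff }\sigma(E)\in M_Z,\text{ and in that case }\pi_Z(\sigma(E))=\pi_X(E).
\end{equation}
In both cases $\sigma$ is the inverse of the collapse of some $W\prec L_\theta[A_Z]$. Start with a countable $W_0\prec L_\theta[A_Z]$ containing $\kappa_Z$, $A_Z$, $M_Z$ and all the $f_n$.

Suppose every $X_i$ has size less than $\mu$. Continue $W_0$ to a continuous elementary chain $\langle W_i:i<\mu\rangle$ of submodels of size less than $\mu$ which covers $M_Z$. For club many $i$ we have $W_i\cap M_Z=\pi_Z^{-1}[X_i]$, and any such $W=W_i$ works.

Suppose instead that $Z$ is full. Choose $X=X_i$ containing $\pi_Z[W_0\cap M_Z]$. Put $x=\pi_Z^{-1}[X\cap\kappa]$, and let $W$ be the Skolem hull of $W_0\cup x$. As $x$ is closed under pairing, each $w\in W$ is $f(u)$ for some $u\in x$ and some $f\in W_0$ with domain $\kappa_Z$. If $w\in M_Z$ we may take $f$ to have values in $M_Z$. Then $f\in M_Z$ by fullness, and $\pi_Z(w)=\pi_Z(f)(\pi_Z(u))\in X$. In particular $W\cap\kappa_Z=x$, so $\pi_Z\circ\sigma$ agrees with $\pi_X$ on $\kappa_X$. For $E$ as above, fullness gives $\sigma(E)\in M_Z$. So $\pi_Z(\sigma(E))$ is in $X$ and collapses to $E$. This proves \eqref{comm}.

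By \eqref{comm}, $\langle\sigma^{-1}(f_n),\xi_n\rangle$ is a descent for $X$ of height at most $\beta$. So the descent $\langle f'_n,\xi'_n\rangle$ chosen for $X$ has every $f'_n$ in $L_\beta[A_X]$. Since $s(X)\subseteq Z$, we can write $\xi'_n=\pi_Z(u_n)$. By \eqref{comm} again, $\sigma(f'_{n+1})(u_{n+1})<\sigma(f'_n)(u_n)$ for all $n$, which is absurd.
\end{proof}

\begin{lem}\label{ext}
Let $Z$ be a full hull of $M(\kappa,A)$ with no descent. Then $A^\#$ exists in each of the following cases.
\begin{enumerate}
\item $|Z|<\kappa$, and there is $\nu<\kappa$ with $A\subseteq\nu$ and $\nu+1\subseteq Z$.
\item $A_Z^\#$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
Form the ultrapower of $L[A_Z]$ by $\pi_Z$. Its elements are classes $[f,\xi]$, where $f\in L[A_Z]$ has domain $\kappa_Z$ and $\xi<\kappa$. Membership is given by
$$[f,\xi]\in[f',\xi']\iff(\xi,\xi')\in\pi_Z(\{(u,v):f(u)\in f'(v)\}),$$
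and equality similarly. Fullness makes this meaningful, and \L o\'s's theorem holds. A decreasing sequence of ordinals of the ultrapower would give a descent, so the ultrapower is wellfounded. For $f:\kappa_Z\to\kappa_Z$, the class $[f,\xi]$ represents $\pi_Z(f)(\xi)$. We thus have an elementary $j:L[A_Z]\to L[A]$ with $j(A_Z)=A$ which agrees with $\pi_Z$ on $\kappa_Z+1$.

In case (1), $A_Z=A$, and $j$ fixes all ordinals $\leq\nu$ and moves $\kappa_Z$. So $A^\#$ exists. In case (2), let $I$ be a set of indiscernibles for $(L_\theta[A_Z],\in,A_Z,\xi)_{\xi\leq\kappa_Z}$. That two given tuples from $I$ agree on a given formula, for all choices of parameters $\leq\kappa_Z$, is a first order statement. So $j[I]$ is a set of indiscernibles for $(L_{j(\theta)}[A],\in,A,\xi)_{\xi\leq\kappa}$. As $I$ can be arbitrarily large, $A^\#$ exists.
\end{proof}

\begin{lem}\label{sharps}
Let $\mu$ be regular with $\omega_2\leq\mu\leq\kappa$. Suppose that for every $A\subseteq\kappa$ the full hulls contain a club in $[M(\kappa,A)]^{<\mu}$. Then every subset of $\kappa$ has a sharp.
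\end{lem}

\begin{proof}
Given $A\subseteq\kappa$ and $\nu<\mu$, build inside the club a chain of length $\omega_1$ as in Lemma \ref{chain}, with $\nu+1\subseteq X_0$. Its union $Z$ is in the club, so it is full and has no descent. By Lemma \ref{ext}(1), all bounded subsets of $\mu$ have sharps. For arbitrary $A$, the set $A_Z$ is a bounded subset of $\mu$, so Lemma \ref{ext}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{weight} we must show that $C(\kappa)$ holds iff all subsets of $\kappa$ have sharps. One direction is Lemma \ref{closed}(1). The other follows from Lemma \ref{closed}(2) and Lemma \ref{sharps} with $\mu=\omega_2$.
\end{proof}

\section{Absoluteness implies the Universal Baire property}

\noindent Harrington and Shelah \cite{HS} showed that under the hypotheses of the next lemma $\omega_1$ is weakly compact in $L$. We need reflection for arbitrary subsets of $\omega_1$. The tree of least witnesses below is modeled on the trees used in \cite{HS} and \cite{Sc}, and the coding is that of Jensen and Solovay \cite{JS}.

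\begin{lem}\label{ma}
If $\mathrm{MA}_{\omega_1}$ holds and $\omega_1$ is inaccessible to reals, then $R(\omega_1)$ holds.
\end{lem}

\begin{proof}
Suppose $\phi$ is $\Pi_1$ and $L[A]\models\phi(\omega_1,A)$, but $\phi(\alpha,A\cap\alpha)$ fails in $L[A\cap\alpha]$ for all $\alpha$ in a club $C$ of limit ordinals. For $\alpha\in C$ let $N_\alpha=L_\beta[A\cap\alpha]$, where $\beta>\alpha$ is the least limit ordinal such that $\phi(\alpha,A\cap\alpha)$ fails in this model. By condensation and minimality, every element of $N_\alpha$ is definable from $\alpha$, $A\cap\alpha$ and ordinals below $\alpha$. Let $t_\alpha$ be the theory of $N_\alpha$, in a language with two fixed constants interpreted as $\alpha$ and $A\cap\alpha$, and a constant for each $\xi<\alpha$.

Put $\alpha\lhd\alpha'$ if $\alpha<\alpha'$ and $t_\alpha\subseteq t_{\alpha'}$. This is a tree order on $C$, and along a chain the models $N_\alpha$ form a directed system of elementary embeddings. The direct limit along an uncountable chain would be wellfounded, and so would be a level of $L[A]$ in which $\phi(\omega_1,A)$ fails. Hence there is no such chain. By $\mathrm{MA}_{\omega_1}$ and \cite{BMR}, there is $h:C\to\omega$ which is injective on chains.

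For $\xi<\omega_1$ let $r_\xi\subseteq\omega$ code whether $\xi\in A$, whether $\xi\in C$, the value $h(\xi)$ if defined, and a wellordering of $\omega$ of type $\min(C\setminus(\xi+1))$. Put $W_\alpha=L[\langle r_\xi:\xi<\alpha\rangle]$. We claim that every $\alpha<\omega_1$ is countable in $W_\alpha$. Otherwise $\alpha$ is a limit point of $C$ and $\alpha=\omega_1^{W_\alpha}$. The model $W_\alpha$ contains $N_\alpha$, $C\cap\alpha$ and $h\res\alpha$. In it there is a club of $\alpha'\in C\cap\alpha$ such that the Skolem hull of $\alpha'\cup\{\alpha,A\cap\alpha\}$ in $N_\alpha$ meets $\alpha$ in $\alpha'$. This Skolem hull collapses to $N_{\alpha'}$, so $\alpha'\lhd\alpha$. Thus $h$ maps this club injectively into $\omega$, a contradiction.

By recursion on $\alpha$, let $\langle a_{\alpha,n}:n<\omega\rangle$ be the first sequence, in the canonical wellorder of $W_\alpha$, of distinct elements of $2^\omega$ not used at earlier stages. It exists by the claim, because the recursion below $\alpha$ can be carried out in $W_\alpha$. By $\mathrm{MA}_{\omega_1}$ there is $x\subseteq2^{<\omega}$ which contains infinitely many initial segments of $a_{\alpha,n}$ exactly when $n\in r_\alpha$. Then $L[x]$ recovers $\langle r_\alpha:\alpha<\omega_1\rangle$ by recursion. So $\omega_1^{L[x]}=\omega_1$, contrary to hypothesis.
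\end{proof}

\noindent The next lemma is due to Woodin \cite{W}. We include its short proof.

\begin{lem}\label{woodin}
If $\omega_1^{L[x]}=\omega_1$ and $c$ is Cohen over $V$, then no real of $V[c]$ is random over $L[x,c]$.
\end{lem}

\begin{proof}
Regard $c$ as a sequence of maps $c_n:2^{k_n}\to2^n$, added by finite initial segments, with the $k_n$ also chosen generically. For $a\in2^\omega\cap L[x]$, the set of $z$ such that $z\res n=c_n(a\res k_n)$ for infinitely many $n$ is null and is coded in $L[x,c]$. Suppose some condition forces that $\dot z$ avoids all these sets. Then there are an infinite set $I$ of such $a$ and a condition $q$, of length $n$ say, which forces $\dot z\res n\neq c_n(a\res k_n)$ for all $a\in I$. Extend $q$ by choosing $k_n$ large and letting $c_n$ map $\{a\res k_n:a\in I\}$ onto $2^n$. This is a contradiction.
\end{proof}

\noindent For singular $\kappa$ we quote the lifting step in Jensen's proof of the covering lemma (see \cite{J} and \cite[Section 3]{Mi}). It is stated for the fine structure of $L[A]$ above $\kappa$, as is customary in covering arguments over a set (compare \cite{St}).

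\begin{fact}\label{lift}
Let $Z$ be a hull of $M(\kappa,A)=L_\gamma[A]$ which is cofinal in $\gamma$ and is not full. Let $N$ be the first level $J_\beta[A_Z]$ over which a subset of $\kappa_Z$ outside $M_Z$ is definable, and let $n$ be least with $\rho_{n+1}(N)\leq\kappa_Z$. If the degree $n$ ultrapower of $N$ by $\pi_Z$ is wellfounded, then it is a level of $L[A]$ of height at least $\gamma$, and it is the image of $\kappa$ under a map definable over it.
\end{fact}

\noindent Since $\gamma=(\kappa^+)^{L[A]}$, this ultrapower must be illfounded. It is formed with functions on $\kappa_Z$ which lie in $L[A_Z]$ and whose comparison sets lie in $M_Z$. So a decreasing sequence of its ordinals gives a descent. Thus \emph{a cofinal hull with no descent is full}.

\begin{proof}[Proof of Theorem \ref{cell}]
For $\lambda\geq\omega_3$, (d) and (e) are equivalent by Theorems \ref{main} and \ref{weight}.

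\smallskip
(a) implies (b). Apply Lemma \ref{tree} to $\PP*\dot\QQ$. In both models, a given $\Sigma^1_3$ statement about a real of $V[G]$ is equivalent to the illfoundedness of the same tree.

\smallskip
(b) implies (c). Suppose $\omega_1^{L[x]}=\omega_1$ in a $\lambda$-cc extension. Add a Cohen real $c$ and then a random real. The whole iteration is $\lambda$-cc. By Lemma \ref{woodin}, its last step changes the truth value of the $\Sigma^1_3$ statement that some real is random over $L[x,c]$.

\smallskip
(c) implies (d). Force with $\Col(\omega,{<}\lambda)$, and then force $\mathrm{MA}_{\omega_1}$ with a ccc poset. This iteration is $\lambda$-cc and turns a counterexample to $R(\lambda)$ into a counterexample to $R(\omega_1)$. So $R(\lambda)$ holds by Lemma \ref{ma}.

We prove $C(\kappa)$ by induction on $\kappa<\lambda$. Applying (c) to $\Col(\omega,\kappa)$ gives $|M(\eta,A)|\leq\kappa$ whenever $A\subseteq\eta<\kappa^+$. This settles the case $\kappa=\omega$.

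Suppose $\kappa$ is regular and uncountable. Let $M=M(\eta,A)$ with $\kappa\leq\eta<\kappa^+$, and fix a bijection $e:\kappa\to M$. Let $B\subseteq\kappa$ code, by G\"odel pairing, the pullback of $(M,\in,\eta,A)$ under $e$. Let $\phi(\alpha,b)$ be the following $\Pi_1$ statement: if the structure on $\alpha$ coded by $b$ is isomorphic to $(N,\in,\eta',A')$ with $N$ transitive, then $P(\eta')\cap L[A']\subseteq N$. Then $L[B]\models\phi(\kappa,B)$. For club many $\alpha<\kappa$, the set $e[\alpha]$ is a hull, and it is full iff $L[B\cap\alpha]\models\phi(\alpha,B\cap\alpha)$.

Let $S$ be the set of $\alpha$ in this club for which $e[\alpha]$ is not full, and suppose $S$ is stationary. Force with $\Col(\omega,{<}\kappa)$, which is $\kappa$-cc and so keeps $S$ stationary in $\kappa=\omega_1$. Next add a club inside $S$ by a poset of size $\omega_1$ which preserves $\omega_1$; such a poset exists for every stationary set \cite{AS}. Finally force $\mathrm{MA}_{\omega_1}$ with a ccc poset. The iteration is $\kappa^+$-cc, hence $\lambda$-cc, and $B$ witnesses the failure of $R(\omega_1)$ in the extension. This contradicts (c) and Lemma \ref{ma}. So the full hulls contain a club in $[M]^{<\kappa}$. For $\kappa=\omega_1$ this and $C(\omega)$ give $C(\omega_1)$. For $\kappa\geq\omega_2$, Lemma \ref{sharps} with $\mu=\kappa$ gives sharps for all subsets of $\kappa$, and $C(\kappa)$ follows.

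Suppose $\kappa$ is singular. By induction all bounded subsets of $\kappa$ have sharps. Let $A\subseteq\kappa$ and $\gamma=(\kappa^+)^{L[A]}$. Since $\gamma<\kappa^+$, there is a regular $\mu$ with $\cf(\gamma)<\mu<\kappa$. Build a chain of length $\mu$ as in Lemma \ref{chain}, consisting of hulls of size less than $\mu$ which are cofinal in $\gamma$. Its union $Z$ has no descent, so it is full by Fact \ref{lift}. As $|Z|<\kappa$, the set $A_Z$ has a sharp, and so does $A$ by Lemma \ref{ext}(2). Again $C(\kappa)$ follows.

\smallskip
(d) implies (a). Let $\PP$ be $\lambda$-cc and let $\dot y$ name a real. By Lemma \ref{small} it is enough to show that $\dot y$ is forced to be $\lambda$-small. Here $R(\lambda)$ plays the part of weak compactness in \cite[Lemma 3.3]{Z}.

Using a chain of length $\lambda$, find $N\prec H(\theta)$ with $\lambda\cup\{\PP,\dot y\}\subseteq N$, and a surjection $e:\lambda\to\PP\cap N$ whose proper initial segments belong to $N$. Let $\QQ$ be the preorder on $\lambda$ pulled back by $e$. By elementarity $e$ preserves incompatibility, so $\QQ$ is $\lambda$-cc. Let $A\subseteq\lambda$ code, by G\"odel pairing, both $\QQ$ and $\{(\xi,n,m):e(\xi)\Vdash\dot y(n)=m\}$. Proper initial segments of $A$ belong to $N$, so $L_\lambda[A]\subseteq N$. Hence if $D\in L_\lambda[A]$ is predense in $\QQ$, then $e[D]$ belongs to $N$ and is predense in $\PP$.

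Every bounded subset of $\lambda$ in $L[A]$ is in $L_\lambda[A]$. So by the chain condition, $L[A]$ satisfies the $\Pi_1$ statement $\phi(\lambda,A)$ that every dense subset of $\QQ$ has a predense subset in $L_\lambda[A]$. By $R(\lambda)$ there is $\alpha<\lambda$ with
$$(L_\alpha[A],\in,A\cap\alpha)\prec(L_\lambda[A],\in,A)\quad\text{and}\quad L[A\cap\alpha]\models\phi(\alpha,A\cap\alpha).$$
Let $G\subseteq\PP$ be generic and put $g=\{\xi<\alpha:e(\xi)\in G\}$. Each dense subset of $\QQ\res\alpha$ in $L[A\cap\alpha]$ has a predense subset $D\in L_\alpha[A]$. By elementarity $D$ is predense in $\QQ$, so $G$ meets $e[D]$ and $g$ meets $D$. Also $g$ is upward closed, and its members are pairwise compatible in $\QQ\res\alpha$. So $g$ is generic over $L[A\cap\alpha]$. For each $n$, the $\xi<\alpha$ such that $e(\xi)$ decides $\dot y(n)$ are dense in $\QQ\res\alpha$. Therefore $\dot y_G\in L[A\cap\alpha][g]$.
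\end{proof}

\noindent It follows that the two scales of the introduction interleave.

\begin{cor}\label{sing}
\begin{enumerate}
\item If $\kappa$ is regular and uncountable and $\Sigma^1_2$ sets are $\kappa$-Universally Baire, then they are $\kappa$-cc-Universally Baire.
\item If $\lambda$ is singular, then $\Sigma^1_2$ sets are $\lambda$-cc-Universally Baire if and only if every bounded subset of $\lambda$ has a sharp.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We have $C(\kappa)$ by Theorem \ref{weight}. Let $A\subseteq\kappa$. By Lemma \ref{closed}(2), for club many $\alpha<\kappa$ there is a full hull of $M(\kappa,A)$ which meets $\kappa$ in $\alpha$. Its collapse is $M(\alpha,A\cap\alpha)$, which is $\Sigma_1$-elementary in $L[A\cap\alpha]$. So $R(\kappa)$ holds, and Theorem \ref{cell} applies.

(2) By the Erd\H{o}s--Tarski theorem, each $\lambda$-cc poset is $\kappa$-cc for some regular $\kappa<\lambda$. Now use (1) and Theorem \ref{main}.
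\end{proof}

\end{document}
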